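# Rescuing the democratic inverse seesaw in standard cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

Leptogenesis in the pure (3,3) inverse seesaw (ISS) is hampered by cancellations within pseudo-Dirac pairs and by strong washout. Mukherjee and Saha proposed two remedies: a faster expansion of the early Universe, or a mass splitting between the pairs. We show that neither is needed. We solve the strong-washout density-matrix equations of the democratic model, $M_R=M\mathbb 1$ and $\mu_S=\mu\mathbb 1$, analytically. The total CP asymmetry vanishes for a real Casas–Ibarra matrix, vanishes for two pairs, and is of eighth order in small $\mu$ when all light neutrinos are massive. These results undercut recent rescues based on mass-basis Boltzmann equations. For a massless lightest neutrino we find a region that escapes all three suppressions. There the baryon asymmetry has a closed form and grows as ${\rm Tr}\,\lambda^\dagger\lambda$. With normal ordering and radiation domination, it can exceed the observed value by a factor of 17 to 500 at $M=1$–$10$ TeV, while ${\rm Br}(\mu\to e\gamma)\simeq10^{-13}$.

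## I. Introduction

The ISS [1] combines TeV-scale singlets with large Yukawa couplings, so it can be tested through lepton flavour violation (LFV). It is much harder to make it produce the baryon asymmetry, $\eta_B^{\rm obs}\simeq6.1\times10^{-10}$, by resonant leptogenesis [2]. Dolan, Dutka and Volkas found too small an asymmetry for both degenerate and hierarchical spectra [3]. Agashe et al. found that even degeneracy between generations can barely accommodate the observed value [4]. With minimal lepton flavour violation, success required a second, tuned Majorana mass and gave no signal at MEG II [5].

Mukherjee and Saha [6] offered two ways out. One keeps the democratic mass matrices and assumes an epoch of kination or still faster expansion. The other keeps standard cosmology and splits the entries of $M_R$ by hand.

The closest later works are those of Shao and Zhao [7] and of Shao, Zhao and Duan [8]. They start from degenerate pairs, split them by renormalisation-group running, and report successful leptogenesis in numerical scans. Reference [7] has three pairs and a lightest neutrino mass of at least 1 meV. Reference [8] has two pairs and reaches observable LFV.

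The decay asymmetries in Refs. [6–8] are assigned to individual mass eigenstates. In the democratic model the splittings are comparable to the widths or smaller, so coherences must be kept. We keep them and obtain two results.

1. Exact cancellations remove the total CP asymmetry at the real-$R$ democratic points of Ref. [6] and in the degenerate model of Ref. [8]. A related bound constrains the small-$\mu$ regime of Ref. [7].
2. The democratic model nevertheless works in standard cosmology, in a region none of these papers covered. There the asymmetry is in total lepton number, survives flavour equilibration, and is independent of initial conditions. It is given by Eq. (24).

We use several known ideas. Washout is suppressed by interference when lepton number is nearly conserved [9]. Radiative corrections can supply a resonant splitting [10]. A weakly coupled third singlet enlarges the viable region of the type-I seesaw, as found numerically in Ref. [11]. The quasi-static method is that of Ref. [12]. All numbers below are evaluations of analytic formulas; no numerical integration was performed.

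## II. Inverse seesaw

The democratic model is

$$-\mathcal L\supset\lambda_{\alpha i}\,\overline{L_\alpha}\tilde\Phi N_i+M\,\overline{N_i^c}S_i+\frac\mu2\,\overline{S_i^c}S_i+{\rm h.c.}\tag{1}$$

The light neutrino mass matrix is $v^2\mu\lambda\lambda^T/M^2$, with $v=174$ GeV. Oscillation data are reproduced by [13]

$$\lambda=\frac{M}{v\sqrt\mu}\,U\sqrt m\,R,\qquad RR^T=\mathbb 1,\tag{2}$$

where $U$ is the PMNS matrix. A common real rotation of $N$ and $S$ leaves the mass terms unchanged. Real rotations acting on the right of $R$ are therefore unphysical.

Our main case is normal ordering with $m_1=0$. A real rotation brings the first row of $R$ to $(\cosh\beta,-i\sinh\beta,0)$. Up to a sign absorbed in $U$, the general form is then

$$R=R_{23}(\theta+i\gamma)\,R_{12}(i\beta),\tag{3}$$

where $R_{jk}(\vartheta)=e^{-i\vartheta\sigma_y}$ acts in the $jk$ plane. The first pair decouples at $\beta=0$, so a small $\beta$ is technically natural. We define

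$$C=\cosh2\gamma,\qquad \Delta=\frac{m_3-m_2}{m_3+m_2},\qquad g_i=\frac{m_iM^3}{16\pi v^2\mu},\qquad y^2={\rm Tr}\,\lambda^\dagger\lambda .\tag{4}$$

We use $m_2=8.66$ meV and $m_3=50.1$ meV, so $\Delta=0.705$.

### A. Deviation from unitarity

The light–heavy mixing is $\Theta=v\lambda/M$, and the non-unitarity matrix is $\Theta\Theta^\dagger/2$. For $\beta\ll1$ and $C\gg1$, Eq. (2) gives

$$(\Theta\Theta^\dagger)_{\alpha\alpha'}=\Theta^2\,t_\alpha t_{\alpha'}^*,\qquad \Theta^2=\frac{y^2v^2}{M^2}=\frac{(m_2+m_3)C}{\mu},\tag{5}$$

$$t_\alpha=\frac{\sqrt{m_2}\,U_{\alpha2}+i\,{\rm sgn}(\gamma)\sqrt{m_3}\,U_{\alpha3}}{\sqrt{m_2+m_3}}.$$

For illustration we take $(s_{12}^2,s_{13}^2,s_{23}^2)=(0.31,0.022,0.50)$, $\delta_{\rm CP}=3\pi/2$, vanishing Majorana phases and $\gamma<0$. Then $|t_e|^2=0.12$ and $|t_\mu|^2=0.44$.

## III. Leptogenesis

### A. Kinetic equations

The asymmetries of interest freeze out at $z=M/T\gtrsim7$, where the singlets are non-relativistic. They form three Dirac particles $\psi_i$ and their antiparticles $\bar\psi_i$. Let $\tau_{x,y,z}$ be Pauli matrices in $(\psi,\bar\psi)$ space, so that lepton number is $L=\tau_z$.

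The width matrices are $(G_\alpha)_{ij}=M\lambda^*_{\alpha i}\lambda_{\alpha j}/16\pi$, and their sum is $G=R^\dagger\,{\rm diag}(g_i)R$. With $M$ subtracted, the effective Hamiltonian is

$$h_{\rm eff}=h-\frac i2\Gamma=\begin{pmatrix}cG&\omega\\ \omega&cG^*\end{pmatrix},\qquad \omega=\frac\mu2,\qquad c=\kappa-\frac i2 .\tag{6}$$

The real number $\kappa$ is the dispersive part of the loop that gives the width. Suppose Eq. (1) holds at the $\overline{\rm MS}$ scale $\Lambda$. The loop multiplies the kinetic term of $N$ by

$$1+\frac{\lambda^\dagger\lambda}{16\pi^2}\left(2+\ln\frac{\Lambda^2}{M^2}+i\pi\right).$$

Adding the thermal term of Appendix B, we obtain

$$\kappa=-\frac1\pi\left(1+\ln\frac\Lambda M\right)+\frac{8\pi\langle\Phi^\dagger\Phi\rangle}{M^2}.\tag{7}$$

This shift requires no new interaction. Our reference value $\kappa=-1$ at freeze-out corresponds to $\Lambda\approx(10\text{–}30)M$.

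Define $\Gamma_\alpha={\rm diag}(G_\alpha,G_\alpha^*)$, $\tilde\Gamma_\alpha=L\Gamma_\alpha$, $\tilde\Gamma=L\Gamma$ and

$$\mathcal DA=i[h,A]+\tfrac12\{\Gamma,A\}.$$

For each momentum and spin, the standard density-matrix equations [12,14] reduce to

$$\frac{d\rho}{dt'}=-\mathcal D(\rho-f)+f\sum_\alpha\xi_\alpha\tilde\Gamma_\alpha,\qquad \frac{dL_\alpha}{dt'}={\rm Tr}\,\tilde\Gamma_\alpha\rho-f\xi_\alpha{\rm Tr}\,\Gamma_\alpha .\tag{8}$$

Here $t'$ is proper time, $f=e^{-E/T}$, and $\xi_\alpha=(\mu_{\ell_\alpha}+\mu_\Phi)/T$. These equations are the basis of everything that follows.

When all singlet damping rates exceed the rate of change of $f$, we may replace $d\rho/dt'$ by $df/dt'$. This gives

$$\frac{dL_\alpha}{dt'}=-\epsilon_\alpha\frac{df}{dt'}-f\sum_{\alpha'}W_{\alpha\alpha'}\xi_{\alpha'},\tag{9}$$

$$\epsilon_\alpha={\rm Tr}\,\tilde\Gamma_\alpha X,\qquad X=\mathcal D^{-1}\mathbb 1,\qquad W_{\alpha\alpha'}=\delta_{\alpha\alpha'}{\rm Tr}\,\Gamma_\alpha-{\rm Tr}\,\tilde\Gamma_\alpha\mathcal D^{-1}\tilde\Gamma_{\alpha'}.$$

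Let $J=i[h,L]=\mu\tau_y$. Then $\mathcal DL=\tilde\Gamma+J$ and $\mathcal D^\dagger L=\tilde\Gamma-J$. The flavour sums are therefore

$$\epsilon\equiv\sum_\alpha\epsilon_\alpha={\rm Tr}\,JX,\qquad W\equiv\sum_{\alpha\alpha'}W_{\alpha\alpha'}={\rm Tr}\,J\mathcal D^{-1}J.\tag{10}$$

Both are proportional to the breaking of lepton number.

### B. Baryon asymmetry

Flavour-changing reactions are not suppressed by $\mu$, and they drive the $\xi_\alpha$ to a common value $\xi$ [15]. Appendix B estimates the corrections to this. With Standard Model spectators in equilibrium [16], $\mu_\Phi=4\mu_\ell/7$ and

$$n_{L-B}=\tfrac{79}{66}\,\xi T^3,\qquad n_B=-\tfrac{14}{33}\,\xi T^3.$$

For $g_*=106.75$ this gives $\eta_B=-0.0638\,\xi$ today.

Let $\mathcal H_M$ be the radiation-dominated Hubble rate at $T=M$, and set $K=W/\mathcal H_M$. Summing Eq. (9) over flavours, momenta and spins gives

$$\frac{d\xi}{dz}=w(z)\left(\frac{\epsilon}{Kz}-\xi\right),\qquad w(z)=\frac{66}{79\pi^2}\,Kz^3\mathcal K_1(z),\tag{11}$$

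where $\mathcal K_1$ is a modified Bessel function. Sphalerons decouple at $z_c=M/132$ GeV [17].

For $K\gg1$ the initial value is erased. Then $\xi(z_c)$ is the average of $\epsilon/(Kz)$ with the normalised weight $w(z)\exp(-\int_z^{z_c}w)$. This weight is peaked, so

$$\eta_B=-0.0638\,\frac{\epsilon}{Kz_f},\qquad z_f\simeq\min(z_c,z_B),\qquad \int_{z_B}^\infty w\,dz=1.\tag{12}$$

For any $K$, the identity $\int_0^\infty z^2\mathcal K_1\,dz=2$ bounds the asymmetry generated through Eq. (11):

$$|\eta_B|\le0.011\,\max|\epsilon|.\tag{13}$$

## IV. Constraints from $\mu\to e\gamma$

For degenerate singlets, the standard expression used in Ref. [6] becomes

$${\rm Br}(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{2\pi}\,G_\gamma^2\,\Theta^4|t_et_\mu|^2 .\tag{14}$$

The loop function is $G_\gamma=0.47$ at 1 TeV and tends to $1/2$ at large $M$. The MEG II limit is $1.5\times10^{-13}$ [18], and its target sensitivity is $6\times10^{-14}$.

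With the phases chosen above, $\Theta^2=5\times10^{-5}$ gives a branching ratio between these two values. The non-unitarity entries are then $5.8\times10^{-6}$ for $e\mu$ and at most $1.1\times10^{-5}$ otherwise, within the bounds of Ref. [19].

## V. Results and analysis

### A. Where the asymmetry cancels

**Proposition.** Consider $n$ democratic pairs with $G$ invertible. Let $m_{\min}$ be the smallest of the $n$ light masses they generate, and put

$$\nu=\frac{\omega}{g_{\min}}=\frac{8\pi v^2\mu^2}{m_{\min}M^3}.$$

(a) If $R$ is real, or if $\kappa=0$, every $\epsilon_\alpha$ vanishes.

(b) If $n=2$, then $\epsilon=0$.

(c) If $\nu\le0.1$, then for every $R$ and $\kappa$,

$$\sum_\alpha|\epsilon_\alpha|\le26\,n\,\nu^2,\qquad |\epsilon|\le170\,n\,\nu^4.\tag{15}$$

*Proof.* We use $X=\int_0^\infty e^{-ih_{\rm eff}t}e^{ih_{\rm eff}^\dagger t}dt$.

(a) A real $R$ can be rotated away, making $G$ diagonal. Then $X$ is block diagonal in the pairs and commutes with $\tau_x$, so ${\rm Tr}\,\tilde\Gamma_\alpha X=0$.

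For $\kappa=0$, consider the antiunitary map given by $\tau_z\tau_x$ times complex conjugation. It sends $h_{\rm eff}\to-h_{\rm eff}$ and so fixes $X$. It also reverses $\tilde\Gamma_\alpha$, which forces $\epsilon_\alpha=0$.

(b) A real rotation makes ${\rm Re}\,G$ diagonal. For a $2\times2$ matrix this implies $G^*=\sigma_zG\sigma_z$. Then $\tau_x\sigma_z$ commutes with $h_{\rm eff}$ and anticommutes with $\tilde\Gamma$.

(c) For real $E$, define

$$\mathcal T=\Gamma^{1/2}(E-h_{\rm eff})^{-1}\Gamma^{1/2}=(1-\mathcal T_0\mathcal N)^{-1}\mathcal T_0,\tag{16}$$

where $\mathcal T_0=(E\Gamma^{-1}-c)^{-1}$ and $\mathcal N=\omega\Gamma^{-1/2}\tau_x\Gamma^{-1/2}$. We have $\|\mathcal T_0\|\le2$. Also $GG^*=R^\dagger{\rm diag}(g_i^2)R^*$ has eigenvalues $g_i^2$, so $\|\mathcal N\|=\nu$.

By Parseval's theorem,

$$\Gamma^{1/2}X\Gamma^{1/2}=\int\frac{dE}{2\pi}\,\mathcal T\,\Gamma^{-1}\mathcal T^\dagger.$$

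At zeroth order in $\mathcal N$ the integrand is positive and integrates to $\mathbb 1$, which contributes nothing to $\epsilon_\alpha$. Odd orders are off-diagonal in $L$ and also drop out. At order $2k$ there are $2k+1$ terms, each of trace norm at most $2n(2\nu)^{2k}$.

The matrices $\Gamma^{-1/2}\Gamma_\alpha\Gamma^{-1/2}$ are positive and sum to $\mathbb 1$. Hence

$$\sum_\alpha|\epsilon_\alpha|\le2n\sum_{k\ge1}(2k+1)(2\nu)^{2k},$$

which gives the first bound.

For the second bound, work in the eigenbasis of $G$, with eigenvalues $\hat g_a$. The Majorana block becomes $\omega\Sigma$ with $\Sigma$ symmetric. By Eq. (10), the second-order term of $\epsilon$ is proportional to

$$\sum_{ab}|\Sigma_{ab}|^2\left(\frac1{\hat g_b}-\frac1{\hat g_a}\right){\rm Re}\,\frac1{i\kappa(\hat g_a-\hat g_b)+(\hat g_a+\hat g_b)/2}.$$

This vanishes by antisymmetry. Summing from $k=2$ gives the second bound. ∎

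The source $\epsilon_\alpha$ does not involve the expansion rate. By (a), faster expansion therefore cannot produce an asymmetry in Eq. (9) at the real-$R$ democratic benchmarks of Ref. [6].

The radiative scenarios of Refs. [7,8] take the form (1) after a unitary redefinition of $N$ and $S$. For three pairs with equilibrated flavours, Eqs. (13) and (15) require $\nu>3\times10^{-3}$, that is,

$$\mu\gtrsim2\ {\rm keV}\,\left(\frac{m_{\min}}{\rm meV}\right)^{1/2}\left(\frac M{\rm TeV}\right)^{3/2}.$$

For two pairs only flavoured sources remain. We estimate their effect as $|\xi|\lesssim\mathcal H_M\sum_\alpha|\epsilon_\alpha|/(z_f\Gamma_F)$, where $\Gamma_F$ is the slowest flavour-changing width.

Reference [8] quotes the ranges $M=1.5$–$10$ TeV and $\mu=1$–$40$ keV. The most favourable corner is $(1.5\ {\rm TeV},\,40\ {\rm keV})$, where $\nu=0.04$ and $\Gamma_F\sim{\rm Tr}\,G_e=1.5\times10^{-4}$ GeV. The estimate there is $|\eta_B|\lesssim10^{-11}$. We therefore do not recover successful decay leptogenesis in that model.

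The choice (3), with $m_1=0$ and $\beta\ne0$, escapes the Proposition: three pairs interact, but only two light neutrinos are massive. We now solve this case for small $\beta$.

### B. Reducing the washout

At $\beta=0$ only pairs 2 and 3 interact. After a real rotation by $\theta$, their width matrix is

$$G=\bar g\,(C+\sinh2\gamma\,\sigma_y-\Delta\sigma_z)\equiv g_0+\vec g\cdot\vec\sigma,\qquad \bar g=\frac{g_2+g_3}2 .\tag{17}$$

Introduce

$$x=\frac{\mu C\bar g}{g_2g_3}=\frac{8\pi v^2\mu^2C\,(m_2+m_3)}{M^3m_2m_3},\qquad d=\frac\Delta C.\tag{18}$$

At large $C$, one combination of the two pairs is broad, with width $2\bar gC$. The other is narrow, with width $\omega/x$.

Redefine $\bar\psi\to\sigma_z\bar\psi$. Then $h_{\rm eff}$ splits into the blocks $cG\pm\omega\sigma_z$ with $\tau_x=\pm1$, and $J$ connects these blocks. The off-diagonal block $Y=Y_0+\vec Y\cdot\vec\sigma$ of $\mathcal D^{-1}J$ satisfies

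$$cGY-c^*YG+\omega\{\sigma_z,Y\}=\mu\sigma_z,$$

and Eq. (10) gives the washout $W_0=4\mu\,{\rm Im}\,Y_z$. In components,

$$i(g_0Y_0+\vec g\cdot\vec Y)=\mu Y_z,\qquad (g_0-2\kappa\,\vec g\times)\vec Y=i\mu(1-Y_0)\hat z-Y_0\vec g .$$

The second equation gives $\vec g\cdot\vec Y$ directly. It also gives $Y_z=il(1-Y_0)+dY_0$, where

$$l=\frac{\mu(g_0^2+4\kappa^2g_z^2)}{g_0(g_0^2+4\kappa^2|\vec g|^2)}=\frac{x(1-\Delta^2)}{C^2}\,\frac{C^2+4\kappa^2\Delta^2}{C^2+4\kappa^2(C^2-1+\Delta^2)}.$$

Substituting in the first equation yields $Y_0=(il-d)/[i(l+1/x)-2d]$. The exact two-pair washout is therefore

$$W_0=4\mu\,\frac{(1+xl)(l+xd^2)}{(1+xl)^2+4x^2d^2}\ \xrightarrow{\ C\gg1\ }\ \frac{4\mu x}{C^2}\left[\Delta^2+\frac{1-\Delta^2}{1+4\kappa^2}\right].\tag{19}$$

For $x\sim1$, this is smaller than the broad width by a factor of order $C^4$.

### C. Lifting the cancellation

Now let $\beta\ne0$. Rotate $\psi$ by $V=e^{-i\hat\beta\sigma_x}$ in the 12 plane, with $\tan\hat\beta=\tanh\beta$, and rotate $\bar\psi$ by $V^*$. The first column of $\lambda V$ vanishes exactly, and the other two change only at $O(\beta^2)$.

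The upper Majorana block becomes $\omega e^{2i\hat\beta\sigma_x}$. The first pair thus decays only through a mixing of size $2\omega\beta$ with the other two.

Its unperturbed eigenstates are $\chi_s=(\psi_1+s\bar\psi_1)/\sqrt2$, with $s=\pm$ and energies $s\omega$. Let $(p,sq)$ be their first-order admixture of pairs 2 and 3. In the basis (17), with $e=(\cos\theta,\sin\theta)^T$, the eigenvalue equation reads

$$(s\omega-cG)p-s\omega q=\sqrt2\,is\omega\beta e,$$

$$(s\omega-cG^*)q-s\omega p=-\sqrt2\,is\omega\beta e.$$

Adding the two equations gives $Gp=-G^*q\equiv r$. From Eq. (17), $\mu G^{-1}=x(1-\tanh2\gamma\,\sigma_y+d\sigma_z)$. The equation for $r$ is then diagonal, with solution

$$r_k=\frac{is\mu\beta}{\sqrt2}\,\frac{e_k}{sx_k-c},\qquad x_{1,2}=x(1\pm d).$$

The decay rates into leptons and antileptons are $r^\dagger G^{-1}r$ and $r^\dagger G^{*-1}r$. Put $D_{sk}=(sx_k-\kappa)^2+\frac14$. The total width and the CP asymmetry of $\chi_s$ are

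$$\Gamma_s=\mu\beta^2\left(\frac{x_1\cos^2\theta}{D_{s1}}+\frac{x_2\sin^2\theta}{D_{s2}}\right),\tag{20}$$

$$\epsilon_s=\frac{s\,x^2d\,\tanh2\gamma\,\sin2\theta}{x_1D_{s2}\cos^2\theta+x_2D_{s1}\sin^2\theta}.\tag{21}$$

These hold for all $\gamma$, $\theta$, $x$ and $\kappa$, at leading order in $\beta$. Appendix A shows that the quantities in Eq. (10) are

$$\epsilon=\epsilon_++\epsilon_-+O(\beta^2),\qquad W=W_0+(\Gamma_++\Gamma_-)\,[1+O(1/C)].\tag{22}$$

At $\kappa=0$ we have $\epsilon_+=-\epsilon_-$, which is the usual pseudo-Dirac cancellation. For $\kappa\neq0$, the loop shifts the narrow state of pairs 2 and 3 towards one of the $\chi_s$ and away from the other. Only one of them is then resonant.

For $C\gg1$, with $D_\pm=(x\mp\kappa)^2+\frac14$,

$$\epsilon={\rm sgn}(\gamma)\,\sin2\theta\,\frac\Delta C\,\frac{4x^2\kappa}{D_+D_-}.\tag{23}$$

Since $D_+D_-/x^2=[x+(\kappa^2+\frac14)/x]^2-4\kappa^2$, the maximum lies at $x^2=\kappa^2+\frac14$. There $|\epsilon|=4|\kappa\sin2\theta|\Delta/C$.

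### D. Baryon asymmetry and benchmarks

Insert Eqs. (19), (22) and (23) into Eq. (12). Eliminate $\mu$ using Eq. (18) and $2\bar gC=My^2/16\pi$. This gives our main result:

$$\boxed{\ \eta_B=-\frac{0.0638}{z_f}\,\frac{y^2}{32\pi}\left(\frac{m_*}{m_2}-\frac{m_*}{m_3}\right)\frac{4x\kappa\,{\rm sgn}(\gamma)\sin2\theta}{b\,D_+D_-}\,\frac{W_0}{W}\ }\tag{24}$$

where

$$m_*=\frac{8\pi v^2\mathcal H_M}{M^2}=1.07\ {\rm meV},\qquad b=\frac{(m_3-m_2)^2}{m_2m_3}+\frac4{1+4\kappa^2}.$$

The formula requires $C\gg\max(1,x)$, $\beta^2\ll1/C$ and $\Gamma_\pm\gg\mathcal H_M$. It does not involve the PMNS phases, provided no flavour decouples. When $\Gamma_\pm\ll W_0$ it is also independent of $\beta$.

For $\kappa=-1$ and the optimal $x=1.12$, it reads

$$|\eta_B|=4.9\times10^{-5}\,\frac{y^2}{z_f}\,|\sin2\theta|\,\frac{W_0}W.\tag{25}$$

Larger Yukawa couplings therefore increase the asymmetry while $W_0$ dominates the washout. The optimal coefficient depends only mildly on $\Lambda$. It is $2.0\times10^{-5}$ for $\kappa=-1/\pi$ and tends to $6.5\times10^{-5}$ at large $|\kappa|$.

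Table I gives three examples.

| BP | $M$ (TeV) | $\mu$ (keV) | $C$ | $y^2$ | $-\epsilon$ | $K$ | $z_f$ | $\eta_B$ | ${\rm Br}(\mu\to e\gamma)$ |
|---|---|---|---|---|---|---|---|---|---|
| I | 1 | 23.5 | 20 | $1.7\times10^{-3}$ | 0.14 | $1.2\times10^5$ | 7.6 | $1\times10^{-8}$ | $1.0\times10^{-13}$ |
| II | 3 | 70.5 | 60 | $1.5\times10^{-2}$ | 0.047 | $4.8\times10^3$ | 13 | $5\times10^{-8}$ | $1.1\times10^{-13}$ |
| III | 10 | 235 | 200 | 0.17 | 0.014 | $3.0\times10^2$ | 9.4 | $3\times10^{-7}$ | $1.2\times10^{-13}$ |

*Table I. Benchmarks with $\kappa=-1$, $\beta=0.005$, $\theta=-\pi/4$ and $\gamma<0$. All have $x=1.14$ and $\Theta^2=5\times10^{-5}$, and all satisfy the bounds of Sec. IV.*

The smallest width is $\Gamma_+\simeq(100,\,33,\,10)\,\mathcal H_M$ for the three points, so the quasi-static approximation applies. Reducing $|\sin2\theta|$ to about $0.06$, $0.013$ and $0.002$ respectively gives the observed asymmetry. The branching ratios do not depend on $\theta$.

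The solution covers a whole region of the mass–coupling plane. Take any point with

$$1\le M/{\rm TeV}\le10,\qquad 10^{-3}\sqrt{M/{\rm TeV}}\le y^2\le0.2 .\tag{26}$$

Solve Eqs. (5) and (18) for $\mu$ and $C$ at $x=1.12$, and choose $\beta$ so that $\Gamma_+=10\,\mathcal H_M$. Then

$$C\simeq14\left(\frac{y^2}{10^{-3}}\right)^{2/3}\left(\frac M{\rm TeV}\right)^{-1/3},\qquad \frac{W_0}{\mathcal H_M}\simeq2.6\times10^5\left(\frac{y^2}{10^{-3}}\right)^{-5/3}\left(\frac M{\rm TeV}\right)^{1/3},$$

and $\Gamma_++\Gamma_-\simeq190\,\mathcal H_M$.

Throughout the region, $C\ge14$ and $z_f\le\min(7.6\,M/{\rm TeV},\,18)$. The product $y^2W_0/W$ is smallest on its lower edge, where $W\simeq W_0$. Equation (25) then gives $|\eta_B|\ge4\times10^{-9}$ at $|\sin2\theta|=1$, more than six times the observed value.

Since $\eta_B$ is continuous and odd in $\theta$, some $\theta$ reproduces $\eta_B^{\rm obs}$ at every point of (26). From its lower edge up to the LFV limit, no value of the mixing is excluded by leptogenesis.

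The construction has two restrictions.

- **The lightest neutrino must be nearly massless.** A nonzero $m_1$ adds $g_1$ to both widths $\Gamma_s$. The formulas hold for $g_1\ll\Gamma_\pm$, which is met for $m_1\lesssim10^{-10}$ eV in Table I. The scenario therefore predicts $\sum m_\nu=0.059$ eV and $m_{\beta\beta}=1.5$–$3.7$ meV.
- **We establish it only for normal ordering.** For inverted ordering $\Delta\simeq0.008$, and flavour corrections need not be small compared with the suppressed $\epsilon$.

## VI. Conclusion

The democratic (3,3) ISS can generate the baryon asymmetry at the TeV scale in a radiation-dominated Universe, with no mass splitting put in by hand. Two pairs with large Yukawa couplings give the neutrino masses and LFV, but wash out little lepton number. The third pair decays by mixing with them, and the one-loop mass shift lifts the cancellation between its two components. The resulting asymmetry, Eq. (24), is sufficient across the region (26), including mixings that MEG II is now probing.

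The same equations give no total CP asymmetry for real $R$ or for two pairs, and a strongly suppressed one for small $\mu$ with three massive neutrinos. Earlier rescues in these regimes should be re-examined with coherences included.

## Appendix A: Expansion in $\beta$

In the basis of Sec. V C, $h_{\rm eff}$ is the direct sum of $\omega\tau_x$ and a two-pair Hamiltonian $h_2$, plus a Hermitian perturbation of norm $O(\omega\beta)$.

The smaller eigenvalue of the two-pair width matrix is at least $g_2g_3/(2\bar gC)=\omega/x$, up to $O(\beta^2)$. Hence $\|(E-h_2)^{-1}\|\lesssim2x/\omega$ for real $E$. The expansion parameter is thus $x\beta$, uniformly in $C$. There are two narrow eigenvectors near $\chi_\pm$ and a complementary four-dimensional invariant subspace $\mathcal S$.

**Source.** Define

$$Z=\int_0^\infty e^{ih_{\rm eff}^\dagger t}\,\tilde\Gamma\,e^{-ih_{\rm eff}t}dt,$$

so that $\epsilon={\rm Tr}\,Z$. The same integral with $\Gamma$ in place of $\tilde\Gamma$ equals $\mathbb 1$. Since $-\Gamma\le\tilde\Gamma\le\Gamma$, we have $\|Z\|\le1$.

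For a normalised eigenvector $u$, $u^\dagger Zu=u^\dagger\tilde\Gamma u/u^\dagger\Gamma u$. For the narrow states this ratio is $\epsilon_s$. They lie within $O(x\beta)$ of an orthonormal basis of $\mathcal S^\perp$, so the trace over $\mathcal S^\perp$ is $\epsilon_++\epsilon_-+O(x\beta)$.

On $\mathcal S$ we use $Z=L+(\mathcal D^\dagger)^{-1}J$. Here $\|J\|=2\omega$, and probabilities decay at a rate of at least about $\omega/x$. Perturbing the evolution by $O(\omega\beta)$ therefore changes the trace by $O(x^2\beta)$. Its unperturbed value is zero by part (b) of the Proposition.

Finally, $\beta\to-\beta$ is the field redefinition $\psi_1\to-\psi_1$. The terms linear in $\beta$ vanish, which gives the first relation in Eq. (22).

**Washout.** Since $\mathcal D^\dagger\mathbb 1=\Gamma$, Eq. (9) and Parseval's theorem give

$$W=2\int\frac{dE}{2\pi}\left(\|\mathcal T_{\psi\bar\psi}\|_F^2+\|\mathcal T_{\bar\psi\psi}\|_F^2\right),$$

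where $\|\cdot\|_F$ is the Frobenius norm and $\mathcal T$ is defined by the first equality in Eq. (16).

The amplitude is the two-pair amplitude plus narrow poles $a_s\tilde a_s^\dagger/(E-E_s+i\Gamma_s/2)$, with $\|a_s\|^2=\|\tilde a_s\|^2=\Gamma_s$. Each residue vector is divided equally between leptons and antileptons up to $O(1/C)$, by Eq. (21) and CPT.

The two-pair amplitude gives $W_0$. Each squared pole gives $4(\Gamma_s/2)^2/\Gamma_s=\Gamma_s$. By Eq. (16), the lepton-number-violating part of the two-pair amplitude is $O(\omega/g_2)=O(x/C)$, so its interference with a pole is $O(\Gamma_s/C)$. Interference between the two poles is $O(\beta^4)$. This gives the second relation in Eq. (22).

## Appendix B: Finite-temperature and flavour effects

The statements in this appendix are estimates of corrections to Eq. (24).

**Thermal effects.** Forward scattering on the Higgs field shifts the Dirac mass by $\lambda^\dagger\lambda\langle\Phi^\dagger\Phi\rangle/2M$, which is the last term of Eq. (7). In the symmetric phase $\langle\Phi^\dagger\Phi\rangle=T^2/6$, and the term equals $4\pi/(3z^2)\le0.07$ at freeze-out. It changes on the Hubble time scale, so the quasi-static solution follows it.

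Corrections to the widths and helicity-dependent terms are suppressed by $1/z^2$ or more. For $M\lesssim2.5$ TeV, freeze-out overlaps the electroweak crossover. We include the Higgs expectation value in $\kappa$, and expect the modified spectator relations to change $\eta_B$ by tens of per cent.

**Flavour equilibration.** The map $\mathcal D^{-1}$ preserves positivity. It follows that each column sum of $W_{\alpha\alpha'}$ is twice a $\Delta L=2$ rate and is non-negative. The total washout is therefore $W$ times a weighted average of the $\xi_\alpha$, and only their differences can correct Eq. (11).

The flavoured sources are $O(1/C)$, like $\epsilon$, because the narrow states decay into one lepton direction up to amplitudes of order $1/C$. The relative correction is then the ratio of the washout rate to the flavour-equilibration rate.

For equilibration through the broad state, this ratio is $W/(|t_e|^2\,{\rm Tr}\,G)\lesssim10^{-4}$ in Table I. If the muon Yukawa interaction is the bottleneck, with rate about $5\times10^{-3}y_\mu^2T$ [20], the ratio is at most a few per cent.

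**Higher orders.** Further singlet loops are suppressed by $y^2/16\pi$. Charged-lepton Yukawa loops, omitted from Eq. (6) and hence from the Proposition, are suppressed by $y_\tau^2/16\pi^2$ times logarithms. Off-shell $\Delta L=2$ scattering is proportional to $m_\nu^2$ and is negligible. All these effects are small compared with the margins found in Sec. V D.
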